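# A one-page proof of the dimension-free Bernstein–Markov inequality in Gauss space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Gaussian Bernstein–Markov inequality of Eskenazis and Ivanisvili, with their exponent and for all $1<p<\infty$, using only integration by parts, the maximum principle and Hölder's inequality. Complex hypercontractivity and Meyer's Riesz transform theorem are not needed. The same argument gives their inequality for general convex functions and the endpoint $p=1$. Separately, we give a half-page proof of the sharp-order bound of Chen, Chewi, Lu and Zhang for $p\ge2$, with a better constant.

## 1. Background and results

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^k$, and let $X,Y$ be independent vectors with law $\gamma$. Write $\|\cdot\|_p$ for the norm of $L^p(\gamma)$, and put $m_p=(\mathbb E|Y_1|^p)^{1/p}$ and $p'=p/(p-1)$. For $n\ge1$, let $\mathcal P_n$ be the space of complex polynomials on $\mathbb R^k$ of degree at most $n$. Gradients are measured in the Euclidean norm. Set

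$$
\alpha_p=1+\frac2\pi\arctan\frac{|p-2|}{2\sqrt{p-1}}
=1+\frac2\pi\arcsin\Big|1-\frac2p\Big|,\qquad \alpha_1=2 .
$$

The following is the main theorem of Eskenazis and Ivanisvili [3, Theorem 6], with an explicit constant.

**Theorem 1.** *For $1<p<\infty$, every $k\geq 1$ and every real $P\in\mathcal P_n$,*

$$
\|\nabla P\|_p\le 9\,m_{p'}\,n^{\alpha_p/2}\,\|P\|_p .
$$

For complex $P$, treat the real and imaginary parts separately, at the cost of a factor $2$. The constant $9m_{p'}$ is at most $9$ for $p\ge2$, and is $O((p-1)^{-1/2})$ as $p\downarrow1$.

### Previous work

For $k=1$, Freud [5] proved the inequality with the sharp factor $\sqrt n$. The rotation argument of Maurey and Pisier [9] gives the factor $n$ in every dimension. Eskenazis and Ivanisvili proved Theorem 1 and asked whether $\sqrt n$ suffices in every dimension.

Kosov [6] obtained $\sqrt n$ for even integers $p$. Using Theorem 1, he also improved the exponent for all other $p\ge4$. Chen, Chewi, Lu and Zhang [2] then proved, for real $P$,

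$$
\|\nabla P\|_p\le \frac{2\sqrt{2en}}{m_p}\,\|P\|_p\qquad(p\ge2). \tag{1}
$$

They use a moment recursion in Fock space for homogeneous polynomials, homogenization of the even and odd parts of $P$, and Cauchy's formula. They also show that $\sqrt n$ fails at $p=1$. For $1<p<2$, to my knowledge, the best exponent is still that of Theorem 1, and the only proof in the literature is that of [3].

### What is new

The main contribution is the proof in Section 2. It treats all $1<p<\infty$ at once and compares with the original as follows.

| Proof in [3] | Proof here |
|---|---|
| Complex hypercontractivity on a lens, proved by a double heat flow | One integration by parts |
| Szegő's Markov inequality [10] on the lens, then the Hahn–Banach and Riesz representation theorems | The maximum principle in a half-plane, used at one point |
| An interpolation inequality for the square root of the Ornstein–Uhlenbeck operator, then Meyer's theorem [8] | Hölder's inequality |

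Two observations make this possible. First, only the angle of the lens at the point $1$ matters. There is a smaller region with the same angle that is swept out by paths along which the $L^p$ norm simply decreases. Second, it is enough to write $P$ as a Gaussian average of a polynomial of comparable norm, and the gradient of a Gaussian average is easy to bound.

The individual tools are classical. The computation in Step 1 is the one behind the analyticity angle of diffusion semigroups [1, 7]. Step 2 is the Bernstein–Walsh argument, which also underlies Szegő's inequality in [3]. On the Hamming cube, backward heat flow bounds and gradient smoothing estimates appear in [4, 11]. No result from these papers is assumed below.

Section 3 recovers the companion inequalities of [3]. Section 4 gives a direct proof of (1) without the factor $2$. Neither section is needed for Theorem 1. We do not improve the exponent for $1<p<2$.

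## 2. Proof of Theorem 1

Let $L=\Delta-x\cdot\nabla$. The Hermite expansion writes $P=P_0+\dots+P_n$ with $LP_j=-jP_j$. For $z\in\mathbb C$, put $T_zP=\sum_j z^jP_j$. We use two textbook identities, Gaussian integration by parts and Mehler's formula:

$$
\int h\,Lf\,d\gamma=-\int\nabla h\cdot\nabla f\,d\gamma,
\qquad
T_\rho f(x)=\mathbb E f\big(\rho x+\sqrt{1-\rho^2}\,Y\big)\quad(0<\rho<1).
$$

The dot product is bilinear. Put

$$
\alpha=\alpha_p\in[1,2],\qquad c=|1-2/p|=-\cos(\pi\alpha/2).
$$

If $n=1$, then $\nabla P$ is constant and $x\cdot\nabla P=\frac12(P(x)-P(-x))$. Hence $|\nabla P|\le\|P\|_p/m_p\le m_{p'}\|P\|_p$. So assume $n\ge2$.

### Step 1. Integration by parts

We claim that

$$
\|T_{1/(1+\zeta)}P\|_p\le\|P\|_p
\quad\text{for all }\zeta\text{ in the convex cone }\ \Sigma=\{\zeta:\operatorname{Re}\zeta\ge c|\zeta|\}. \tag{2}
$$

For $0\le t\le1$, let $f=T_{1/(1+t\zeta)}P$. Then $\partial_tf=\lambda Lf$, where

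$$
\lambda=\frac{\zeta}{1+t\zeta}=\frac{\zeta+t|\zeta|^2}{|1+t\zeta|^2}\in\Sigma .
$$

Fix $\varepsilon>0$, and put $R(v)=(v+\varepsilon)^{p/2}$ and $b(v)=vR''(v)/R'(v)$ for $v\ge0$. Then $b>-1$ and

$$
|b|\le c\,(1+b). \tag{3}
$$

Indeed, $b$ lies between $0$ and $\frac p2-1$, and both of these numbers satisfy the convex condition (3). With $R',R'',b$ evaluated at $|f|^2$, we get

$$
\begin{aligned}
\frac{d}{dt}\int R(|f|^2)\,d\gamma
&=2\operatorname{Re}\int\lambda R'\,\bar f\,Lf\,d\gamma\\
&=-2\operatorname{Re}\int\lambda\Big[(R'+|f|^2R'')\,|\nabla f|^2+R''\,\bar f^{\,2}\,\nabla f\cdot\nabla f\Big]d\gamma\\
&\le-2\int R'\,|\nabla f|^2\Big[(1+b)\operatorname{Re}\lambda-|b|\,|\lambda|\Big]d\gamma\ \le\ 0 .
\end{aligned}
$$

Comparing $t=1$ with $t=0$ and letting $\varepsilon\to0$ proves (2).

### Step 2. The maximum principle

For $\operatorname{Re}s\ge0$, using the principal branch of $s^\alpha$, consider the $\mathcal P_n$-valued function

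$$
F(s)=T_{1/(1-s^\alpha)}P=\sum_{j=0}^n\frac{P_j}{(1-s^\alpha)^{j}} .
$$

Since $\alpha\le2$, the only zero of $1-s^\alpha$ is a simple zero at $s=1$. Therefore $\big(\frac{1-s}{1+s}\big)^nF(s)$ is holomorphic in the open half-plane and continuous on its closure, including $\infty$.

On the imaginary axis, $\big|\frac{1-s}{1+s}\big|=1$ and $\operatorname{Re}(-s^\alpha)=c|s|^\alpha$. So (2) gives $\|F(s)\|_p\le\|P\|_p$ there. The maximum principle, applied after composing with any linear functional of norm one, yields

$$
\|F(s)\|_p\le\Big|\frac{1+s}{1-s}\Big|^n\|P\|_p
\le\Big(\frac{n+1}{n-1}\Big)^n\|P\|_p\le9\|P\|_p
\qquad\Big(\operatorname{Re}s\ge0,\ |s|\le\frac1n\Big). \tag{4}
$$

The last inequality is an equality at $n=2$, and $n\log\frac{n+1}{n-1}=2\sum_{j\ge0}\frac{n^{-2j}}{2j+1}$ decreases in $n$.

### Step 3. Hölder's inequality

Let $Q=F(1/n)$, $\rho=1-n^{-\alpha}$ and $\sigma=\sqrt{1-\rho^2}\ge n^{-\alpha/2}$. Then $P=T_\rho Q$, and $\|Q\|_p\le9\|P\|_p$ by (4). Differentiate Mehler's formula and integrate by parts in $Y$. For every unit vector $v\in\mathbb R^k$,

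$$
v\cdot\nabla P(x)=\frac\rho\sigma\,\mathbb E\big[(v\cdot Y)\,Q(\rho x+\sigma Y)\big]
\le m_{p'}\,n^{\alpha/2}\big(\mathbb E|Q(\rho x+\sigma Y)|^p\big)^{1/p}.
$$

Take the supremum over $v$, and then the $L^p(\gamma)$ norm in $x$. Since $\rho X+\sigma Y$ has law $\gamma$,

$$
\|\nabla P\|_p\le m_{p'}\,n^{\alpha/2}\|Q\|_p\le9\,m_{p'}\,n^{\alpha/2}\|P\|_p. \qquad\blacksquare
$$

## 3. Convex functions and the endpoint $p=1$

The same argument gives Theorems 8 and 10 of [3], with $9$ in place of their constant $10$.

**Theorem 2.** *Let $B\in C([0,\infty))\cap C^2((0,\infty))$ satisfy $B',B''>0$, and suppose that $B,B',B''$ grow at most polynomially at infinity. Put*

$$
A(r)=\frac{rB''(r)}{B'(r)},\qquad
\alpha_B=1+\frac2\pi\arctan\left(\frac12\sqrt{\sup_{r>0}\Big\{A(r)+\frac1{A(r)}\Big\}-2}\right),
$$

*where $\arctan\infty=\pi/2$. Then every $P\in\mathcal P_n$ satisfies*

$$
\int B(|LP|)\,d\gamma\le\int B\big(9n^{\alpha_B}|P|\big)\,d\gamma .
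$$

*In particular, $\|LP\|_p\le9n^{\alpha_p}\|P\|_p$ for $1\le p<\infty$.*

*Proof.* If $n=1$, use $LP(x)=\frac12(P(-x)-P(x))$ and convexity. So let $n\ge2$ and $P\ne0$. Since $B$ is convex and strictly increasing, the set

$$
\Big\{f\in\mathcal P_n:\ \int B(|f|)\,d\gamma\le\int B(|P|)\,d\gamma\Big\}
$$

is the closed unit ball of a norm $\|\cdot\|_*$ on $\mathcal P_n$. Put $\alpha=\alpha_B$ and $c=\sup_r\frac{|A(r)-1|}{A(r)+1}$. We again have $c=-\cos(\pi\alpha/2)$, because

$$
\arctan\Big(\tfrac12\sqrt{A+A^{-1}-2}\Big)=\arcsin\frac{|A-1|}{A+1}.
$$

Steps 1 and 2 did not use that $P$ is real. Run Step 1 with $R(v)=B(\sqrt{v+\varepsilon})$. Now

$$
b(v)=\frac{v}{v+\varepsilon}\cdot\frac{A(\sqrt{v+\varepsilon})-1}{2}
$$

lies between $0$ and $(A-1)/2$, so $b>-1$ and (3) holds. Hence $\|T_{1/(1+\zeta)}P\|_*\le1$ for $\zeta\in\Sigma$. Step 2 then gives $\|F(s)\|_*\le9$ on the half-disc in (4).

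The map $s\mapsto-s^\alpha$ sends this half-disc onto $\{|\zeta|\le n^{-\alpha},\ \operatorname{Re}\zeta\le c|\zeta|\}$. The rest of the disc $|\zeta|\le n^{-\alpha}$ lies in $\Sigma$. Thus

$$
\|T_{1/(1+\zeta)}P\|_*\le9\qquad\text{for all }|\zeta|\le n^{-\alpha}.
$$

The derivative of $T_{1/(1+\zeta)}P$ at $\zeta=0$ is $LP$, so Cauchy's estimate gives $\|LP\|_*\le9n^\alpha$. This says that

$$
\int B\Big(\frac{|LP|}{9n^\alpha}\Big)d\gamma\le\int B(|P|)\,d\gamma .
$$

Now replace $P$ by $9n^\alpha P$. For the last assertion, take $B(r)=r^p$ with $p>1$, and let $p\downarrow1$ for the endpoint. $\blacksquare$

The gradient inequality at $p=1$ is contained in [3, Proposition 5]. It follows by applying Step 2 to the Maurey–Pisier rotation.

**Proposition 3.** *Every real $P\in\mathcal P_n$ satisfies $\|\nabla P\|_1\le6n\|P\|_1$.*

*Proof.* For $n=1$ we have $|\nabla P|\le\|P\|_1/m_1$ as before, where $m_1=\sqrt{2/\pi}$. For $n\ge2$, consider the $L^1$-valued rational function

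$$
G(s)=P\Big(\frac{(1+s^2)X+2isY}{1-s^2}\Big).
$$

It is finite at $\infty$, and its only possible poles are at $\pm1$, of order at most $n$. For imaginary $s$ the argument of $P$ has law $\gamma$, so $\mathbb E|G(s)|=\|P\|_1$.

As in (4), $\mathbb E|G(s)|\le9\|P\|_1$ on the right half of the disc $|s|\le1/n$. The symmetry $Y\mapsto-Y$ extends this bound to the whole disc. Since $G'(0)=2i\,Y\cdot\nabla P(X)$, Cauchy's estimate gives $2m_1\|\nabla P\|_1\le9n\|P\|_1$. Finally, $9/(2m_1)<6$. $\blacksquare$

## 4. A short proof of the sharp order for $p\ge2$

This section is independent of Sections 2 and 3. The plan of comparing $P$ at real and complex Gaussian points, and then applying Cauchy's formula, is due to [2]. Here the comparison comes from a log-convexity statement that holds for every polynomial, so no homogenization or splitting by parity is needed.

Let $Z$ be a standard complex Gaussian vector in $\mathbb C^k$, independent of $X$, with $\mathbb E|Z_j|^2=1$.

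**Theorem 4.** *For $2\le p<\infty$, $P\in\mathcal P_n$ and $\tau\ge0$,*

$$
\big(\mathbb E|P(X+\sqrt\tau Z)|^p\big)^{1/p}\le(1+\tau)^{n/2}\|P\|_p. \tag{5}
$$

*Consequently,*

$$
\|\nabla P\|_p\le\frac{\sqrt{en}}{\Gamma(1+p/2)^{1/p}}\,\|P\|_p\le\frac{\sqrt{2en}}{m_p}\,\|P\|_p. \tag{6}
$$

In [2], the constant $\sqrt{2en}/m_p$ is obtained when $p$ is an even integer or when $P$ is even or odd.

*Proof.* Let $\xi_t=X+\sqrt{e^t-1}\,Z$ for $t\ge0$. In terms of the Wirtinger derivatives $\partial_j,\bar\partial_j$, put

$$
N=\sum_j(z_j\partial_j-\partial_j^2),\qquad
\bar N=\sum_j(\bar z_j\bar\partial_j-\bar\partial_j^2).
$$

The coordinates of $\xi_t$ are independent, with $\mathbb E\xi_{t,j}^2=1$ and $\mathbb E|\xi_{t,j}|^2=e^t$. So Gaussian integration by parts reads

$$
\mathbb E[\xi_{t,j}h(\xi_t)]=\mathbb E\,\partial_jh(\xi_t)+e^t\,\mathbb E\,\bar\partial_jh(\xi_t).
$$

Let $g$ be smooth on $\mathbb C^k$, with all derivatives of polynomial growth. The heat equation, the last identity with $h=\partial_jg$, and its conjugate version give

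$$
\frac d{dt}\mathbb Eg(\xi_t)=e^t\sum_j\mathbb E\,\partial_j\bar\partial_jg(\xi_t)
=\mathbb E\,Ng(\xi_t)=\mathbb E\,\bar Ng(\xi_t). \tag{7}
$$

Let $q=p/2$ and $u=(|P|^2+\varepsilon^2)^q$ on $\mathbb C^k$, where $\varepsilon>0$. We claim that

$$
|Nu|^2\le u\cdot\bar NNu\qquad\text{at every point } z_0\in\mathbb C^k. \tag{8}
$$

Apply a constant unitary matrix to the vector $(P,\varepsilon)$ to write $|P|^2+\varepsilon^2=|U|^2+|V|^2$, where $U,V$ are holomorphic polynomials with $U(z_0)>0$ and $V(z_0)=0$. Near $z_0$, the binomial series gives

$$
u=\sum_{j=0}^2|h_j|^2+O(|z-z_0|^6),\qquad h_j=\binom qj^{1/2}U^{q-j}V^j .
$$

Here we need $\binom q2\ge0$, which is the only use of $p\ge2$. The $h_j$ are holomorphic near $z_0$, and the smooth remainder does not affect derivatives of order at most four at $z_0$. So, at that point,

$$
u=\sum_j|h_j|^2,\qquad Nu=\sum_j\bar h_j\,Nh_j,\qquad\bar NNu=\sum_j|Nh_j|^2 .
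$$

Thus (8) is the Cauchy–Schwarz inequality.

Let $W(t)=\mathbb Eu(\xi_t)$. By (7), $W'=\mathbb E\,Nu(\xi_t)$ and $W''=\mathbb E\,\bar NNu(\xi_t)$. By (8) and Cauchy–Schwarz, $(W')^2\le WW''$. Hence $\log W(t)-qnt$ is convex on $[0,\infty)$. It is also bounded above, since $\deg P\le n$ gives $W(t)=O(e^{qnt})$. It is therefore nonincreasing, so $W(t)\le e^{qnt}W(0)$. Letting $\varepsilon\to0$ proves (5).

Finally, Cauchy's formula gives

$$
\sqrt\tau\,Z\cdot\nabla P(X)=\frac1{2\pi}\int_0^{2\pi}P\big(X+\sqrt\tau\,e^{i\theta}Z\big)e^{-i\theta}\,d\theta .
$$

The vector $e^{i\theta}Z$ has the same law as $Z$. Conditionally on $X$, the variable $Z\cdot\nabla P(X)$ has the law of $|\nabla P(X)|Z_1$. Taking $L^p$ norms with $\tau=1/n$ and using (5), we obtain

$$
(\mathbb E|Z_1|^p)^{1/p}\,\|\nabla P\|_p\le\sqrt n\,(1+1/n)^{n/2}\|P\|_p\le\sqrt{en}\,\|P\|_p .
$$

Since $\mathbb E|Z_1|^p=\Gamma(1+p/2)\ge\mathbb E|\operatorname{Re}Z_1|^p=(m_p/\sqrt2)^p$, this proves (6). $\blacksquare$
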